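\documentclass{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\tors}{\mathrm{tors}}

\title{Elliptic Curves with Torsion Prime to the Tamagawa Product}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle

\begin{abstract}
We prove two conjectures of Lorenzini about elliptic curves over a number field $K$ of degree $d$ which have a rational point of prime order $N$ and whose Tamagawa product is prime to $N.$ First, for $N > 2d+1$ such curves have explicitly bounded height. It follows that only finitely many fields and curves occur in each degree $d \leq 11,$ which covers the conjectured cases $d = 6, 7.$ In degree $12$ infinitely many fields occur. Second, the Lenstra constant of $K$ is at least $(N-1)/2,$ for every $N.$ The same method extends the torsion bound of Hindry and Silverman from integral $j$-invariants to all elliptic curves, at the cost of a term counting nontrivial Tamagawa numbers. Finally, for a non-isotrivial elliptic curve over a global function field, we show that the square of the torsion order divides $12$ times the Tamagawa product. This proves a conjecture of Angdinata and Melistas.
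\end{abstract}
\tableofcontents

\section{Introduction}
Let $E$ be an elliptic curve over a number field $K$ of degree $d,$ and let $c(E/K) = \prod_v c_v$ be the product of its Tamagawa numbers. For a prime $N \geq 5,$ we follow Lorenzini \cite{Lor25} in calling $E/K$ \textbf{$N$-special} if $E(K)$ has a point of order $N$ but $N \nmid c(E/K).$ For these curves the prime $N$ does not cancel at all in the factor $c(E/K)/|E(K)_{\tors}|^2$ of the Birch and Swinnerton-Dyer formula. For $d \leq 3$ and $N > 2d+1,$ Lorenzini showed that there are only finitely many fields of degree $d$ with an $N$-special curve, and only finitely many such curves. He obtained partial results for $d = 4, 5,$ and conjectured the statement for $d = 6, 7.$ Our first theorem proves this conjecture and finds the first degree in which the statement fails.
\begin{thm}\label{thm: finiteness}
For $d \geq 1,$ let $\Sigma_d$ be the set of isomorphism classes of pairs $(K, E),$ where $K$ is a number field of degree $d$ and $E/K$ is $N$-special for some prime $N > 2d+1.$
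\begin{enumerate}
\item For every $d,$ the curves in $\Sigma_d$ have only finitely many $j$-invariants.
\item If $d \leq 11,$ or if $d$ is prime, then $\Sigma_d$ is finite.
\item Infinitely many fields occur in $\Sigma_{12}.$
\end{enumerate}
\end{thm}
The failure in degree $12$ comes from base change. The finiteness comes from the following explicit bound, in which $h$ is the absolute logarithmic Weil height.
\begin{thm}\label{thm: height}
Let $K$ be a number field with $r$ archimedean places, and let $E/K$ have a rational point of prime order $N \geq 5.$ If the integer
\[u = \frac{N-1}{2} - r - \ord_N c(E/K)\]
is positive, then $h(j(E)) \leq 45N/\sqrt{u} + 31.$
\end{thm}
\par The idea is to weigh the degeneration of $E$ at the finite places against its degeneration at infinity. At a place $v$ where $E$ has a uniformization by $\mathbb{G}_m/q_v^{\mathbb{Z}},$ taking absolute values gives a character of the torsion subgroup, and we give this character the weight $-\log|q_v|_v.$ Torsion points have canonical height zero, and we deduce from this that all nonzero characters of a group of order $N$ receive the same total weight, up to a bounded archimedean error. A finite place can contribute to a nonzero character only if $N \mid c_v.$ So if $u > 0,$ some character receives no weight at all, and then every weight is bounded.
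\par This argument has several antecedents. It is a form of Runge's method, relative to the $(N-1)/2$ rational cusps of $X_1(N),$ and for fixed $N$ the qualitative finiteness could also be obtained by applying Bombieri's version of that method \cite{Bom} to those cusps. Bilu and Parent \cite{BP} and Zywina \cite{Zyw} made Runge's method explicit on modular curves. Their bounds restrict the number of places at which $j(E)$ is not integral, whereas an $N$-special curve is subject to no such hypothesis. The use of the Fourier series of the second Bernoulli polynomial to average local heights is due to Hindry and Silverman \cite{HS88}, and is closely related to the theory of modular units of Kubert and Lang \cite{KL}.
\par Lorenzini's second conjecture concerns the \textbf{Lenstra constant} $M(K),$ the largest size of a subset of $\mathcal{O}_K$ all of whose nonzero differences are units \cite{Len}. He proved the following for $N \leq 23$ and conjectured it for all $N.$
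\begin{thm}\label{thm: lenstra}
If there is an $N$-special elliptic curve over $K,$ then $M(K) \geq (N-1)/2.$
\end{thm}
\par To treat all primes $N$ at once in Theorem \ref{thm: finiteness}, we need to bound $N$ in terms of $d.$ Merel's theorem would suffice, but our method gives a much smaller bound.
\begin{thm}\label{thm: torsion}
Let $K$ be a number field with $r$ archimedean places, let $E/K$ be an elliptic curve, and let $T \subset E(K)$ be a finite subgroup. Let $t$ be the number of finite places $v$ such that $j(E)$ is not integral at $v$ and $\gcd(c_v, |T|) > 1.$ Then
\[|T| \leq \max\{40(r+t),\ 140\, r\log 2r\}.\]
\end{thm}
In particular, an $N$-special curve has $N \leq 140\,d\log 2d.$ When $j(E)$ is integral we again have $t = 0.$ In that case Hindry and Silverman \cite{HS99} proved $|T| \leq 1977408\, d \log d$ for $d \geq 2,$ and Petsche \cite{Pet} gave a bound for general $E$ in terms of the Szpiro ratio. The factor $\log 2r$ remains in our bound, so we do not decide whether $d\log d$ can be replaced by $d \log\log d$ for integral $j$-invariants.
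\par Over a function field there is no archimedean error, and the same computation gives a statement without exceptions.
\begin{thm}\label{thm: function fields}
Let $E$ be a non-isotrivial elliptic curve over a global function field $K$ of any characteristic. Then $|E(K)_{\tors}|^2$ divides $12\,c(E/K).$ Moreover, if $E(K)$ has a point of odd prime order $N,$ then $N^{(N-1)/2}$ divides $c(E/K).$
\end{thm}
Angdinata and Melistas \cite{AM} determined the optimal divisibilities when $K$ is a rational function field, and their results show that $12$ cannot be lowered. For general $K,$ they used explicit equations for $Y_1(N)$ to prove that $N^2 \mid c(E/K)$ for primes $5 \leq N \leq 101$ other than the characteristic. Theorem \ref{thm: function fields} implies their conjecture on the leading coefficient of the $L$-function of $E,$ which they state under the assumption that the Tate--Shafarevich group is finite.
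\par Section \ref{sec: local} recalls the local heights that we need and proves two estimates at the archimedean places. In Section \ref{sec: weights} we derive the identity for the weights and prove Theorem \ref{thm: height}. Section \ref{sec: number fields} contains the proofs of Theorems \ref{thm: torsion}, \ref{thm: finiteness} and \ref{thm: lenstra}, in that order, and Section \ref{sec: function fields} treats function fields.

\section{Local Heights and Component Groups}\label{sec: local}
Throughout this section, $K$ is a global field and $E/K$ is an elliptic curve with $j$-invariant $j.$ We split each local height into a Bernoulli term and a remainder, and then estimate the remainder.
\par For each place $v$ we fix an absolute value $|\cdot|_v$ on $\overline{K_v}$ and a number $\nu_v > 0$ as follows. If $K$ is a number field of degree $d,$ then $|\cdot|_v$ extends one of the usual absolute values on $\mathbb{Q},$ and $\nu_v = [K_v:\mathbb{Q}_v]/d.$ Thus $\sum_{v \mid \infty} \nu_v = 1$ and $h(j) = \sum_v \nu_v \log^+|j|_v.$ If $K$ is a function field, then $|\cdot|_v$ extends the normalized absolute value of $K_v,$ and $\nu_v = 1.$

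\subsection{The Character Attached to a Place}
Suppose that $v$ is archimedean, or that $v$ is finite and $|j|_v > 1.$ Choose a uniformization
\[E(\overline{K_v}) \simeq \overline{K_v}^{\times}/q_v^{\mathbb{Z}}, \qquad |q_v|_v < 1.\]
In the archimedean case we take $q_v = \exp(2\pi i \tau_v),$ with $\tau_v$ in the standard fundamental domain.
\begin{defn}
For such a place, put $\ell_v = -\log|q_v|_v,$ and let $\alpha_v: E(\overline{K_v}) \rightarrow \mathbb{R}/\mathbb{Z}$ be the homomorphism sending the class of $z$ to $\log|z|_v/\log|q_v|_v.$ For all other places, put $\ell_v = 0$ and $\alpha_v = 0.$
\end{defn}
At a finite place we have $\ell_v = \log^+|j|_v.$ At an archimedean place we have $|j|_v \leq |q_v|_v^{-1} + 2079$ by \cite[Lemma 1]{BMZ}, and $\operatorname{Im}\tau_v \geq \sqrt{3}/2.$ Hence
\begin{equation}\label{eq: arch length}
\ell_v \geq \pi\sqrt{3} \qquad \text{and} \qquad \log^+|j|_v \leq \ell_v + 2.4 \qquad (v \mid \infty).
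\end{equation}
\par For finite $v,$ let $E^0(K_v)$ be the group of points which reduce to the identity component of the N\'{e}ron model, so that $c_v = [E(K_v):E^0(K_v)].$ Recall from \cite[Corollary IV.9.2]{Sil} that $c_v = -\ord_v(j)$ if the reduction is split multiplicative, and that $c_v \leq 4$ otherwise.
\begin{lemma}\label{lem: components}
Let $v$ be a finite place.
\begin{enumerate}
\item For any finite subgroup $T \subset E(K),$ the order of $\alpha_v(T)$ divides $c_v.$
\item If $P \in E(K)$ has prime order $N \geq 5$ and $\alpha_v(P) = 0,$ then $P \in E^0(K_v).$
\end{enumerate}
\end{lemma}
\begin{proof}
For (1) we may assume that $|j|_v > 1.$ Let $L/K_v$ be a finite extension over which $E$ has split multiplicative reduction. Then $E^0(L)$ is the image of $\mathcal{O}_L^{\times},$ which is the kernel of $\alpha_v$ on $E(L).$ The base change morphism of N\'{e}ron models preserves identity components, so $E^0(K_v) \subset E^0(L).$ Therefore $\alpha_v$ factors through $E(K_v)/E^0(K_v)$ on $E(K_v).$
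\par For (2), if the reduction over $K_v$ is split multiplicative, we can take $L = K_v$ above. If it is not, then $c_v \leq 4$ is prime to $N.$
\end{proof}

\subsection{N\'{e}ron's Local Heights}
Let $\lambda_v: E(\overline{K_v}) \setminus \{O\} \rightarrow \mathbb{R}$ be N\'{e}ron's local height, normalized as in \cite[Chapter VI]{Sil}, which is our reference for this subsection. The function $\lambda_v$ is even and does not depend on a Weierstrass equation. Over any global field, $\sum_v \nu_v\lambda_v$ is the canonical height, so
\begin{equation}\label{eq: height zero}
\sum_v \nu_v \lambda_v(Q) = 0 \qquad \text{for all } Q \in E(K)_{\tors} \setminus \{O\}.
\end{equation}
For a Weierstrass equation with discriminant $\Delta,$ and points with $Q, Q', Q \pm Q' \neq O,$ we also have the quasi-parallelogram law
\begin{equation}\label{eq: parallelogram}
\log|x(Q) - x(Q')|_v = 2\lambda_v(Q) + 2\lambda_v(Q') - \lambda_v(Q+Q') - \lambda_v(Q-Q') + \tfrac{1}{6}\log|\Delta|_v.
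\end{equation}
\par Let $B$ be the function on $\mathbb{R}/\mathbb{Z}$ given by $B(x) = x^2 - x + \frac{1}{6}$ for $0 \leq x \leq 1.$ Its Fourier series is
\begin{equation}\label{eq: bernoulli}
B(x) = \frac{1}{2\pi^2}\sum_{m \neq 0} \frac{\exp(2\pi i m x)}{m^2}.
\end{equation}
We define the remainder $e_v$ by
\begin{equation}\label{eq: splitting}
\lambda_v(Q) = \tfrac{1}{2}\ell_v B(\alpha_v(Q)) + e_v(Q).
\end{equation}
\begin{lemma}\label{lem: finite remainder}
Let $v$ be a finite place and $Q \neq O$ a torsion point. Then $e_v(Q) \geq 0,$ and $e_v(Q)$ depends only on the subgroup generated by $Q.$ If the order of $Q$ is prime to the residue characteristic, then $e_v(Q) = 0.$
\end{lemma}
\begin{proof}
Pass to a finite extension of $K_v$ over which $Q$ is defined and the reduction is good or split multiplicative, and take a minimal Weierstrass equation there. The formulas of \cite[Theorems VI.4.1 and VI.4.2]{Sil} then say that $e_v(Q) = \frac{1}{2}\log^+|x(Q)|_v.$ For $c > 0,$ the points with $e_v \geq c,$ together with $O,$ form a subgroup of the formal group. Hence $e_v(aQ) \geq e_v(Q)$ whenever $aQ \neq O,$ which gives the second claim by symmetry. The last claim holds because the formal group has no nonzero torsion of order prime to the residue characteristic.
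\end{proof}
Now let $v$ be archimedean, and write $q = q_v.$ Define $f$ on $\mathbb{C}^{\times} \setminus \{1\}$ by setting $f(z) = -\log|1-z|$ for $|z| \leq 1$ and $f(z) = f(1/z)$ for $|z| \geq 1.$ If $Q$ is the class of $z,$ then \cite[Theorem VI.3.4]{Sil} reads
\begin{equation}\label{eq: arch remainder}
e_v(Q) = \sum_{k \in \mathbb{Z}} f(q^k z).
\end{equation}
After replacing $Q$ by $-Q$ if necessary, we may choose $z$ with $|q|^{1/2} \leq |z| \leq 1;$ we call this a \textbf{reduced} representative of $\pm Q.$ The terms of \eqref{eq: arch remainder} other than $f(z)$ are then the $f(z'),$ where $z'$ runs over $q^kz$ and $q^k/z$ for $k \geq 1.$ Since $|q|^{1/2} < 0.066,$ these satisfy
\begin{equation}\label{eq: tail}
\sum_{z'} \frac{|z'|}{1 - |z'|} \leq \frac{|q|^{1/2} + |q|}{(1-|q|)(1 - |q|^{1/2})} < 0.08.
\end{equation}

\subsection{Two Archimedean Estimates}
What matters in both of the following bounds is that they do not depend on $E.$ The first is used for Theorem \ref{thm: height}.
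\begin{lemma}\label{lem: mean square}
Let $v$ be archimedean, and let $P$ have odd prime order $N.$ Then
\[\sum_{a=1}^{N-1} e_v(aP)^2 \leq (2.1)^2 N.\]
\end{lemma}
\begin{proof}
The pairs $\pm aP$ have reduced representatives $z_k,$ for $1 \leq k \leq (N-1)/2,$ of the following form. Put $x = k/N.$ If $\alpha_v(P) \neq 0,$ we can index them so that $|z_k| = \exp(-\ell_v x).$ If $\alpha_v(P) = 0,$ they are $N$th roots of unity, and we can take $z_k = \exp(2\pi i x).$
\par Since $0 < x < 1/2$ and $\ell_v > 5,$ in both cases we have $x \leq |1 - z_k| \leq 2 \leq 1/x.$ By \eqref{eq: tail}, the corresponding value of $|e_v|$ is at most $\log(1/x) + 0.08.$ This function of $x$ is positive and decreasing, so our sum is at most
\[2N\int_0^{1/2} \left(\log\frac{1}{x} + 0.08\right)^2 dx = N\left((\log 2 + 1.08)^2 + 1\right) < 4.2N. \qedhere\]
\end{proof}
The second is used for Theorem \ref{thm: torsion}. It is a weighted variant of Elkies's inequality (see \cite{HS88}), and we prove it by damping a logarithmic series, in the manner of Blanksby and Montgomery \cite{BM}.
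\begin{lemma}\label{lem: positivity}
Let $v$ be archimedean, let $T \subset E(K)$ be a subgroup of order $n,$ and let $\psi: T \rightarrow \mathbb{R}/\mathbb{Z}$ be a homomorphism. Put $\Phi(Q) = 1 + \cos 2\pi\psi(Q).$ Then
\[\sum_{Q \in T \setminus \{O\}} \Phi(Q)e_v(Q) \geq -2\log(n+1) - 1.2.\]
\end{lemma}
\begin{proof}
Let $\rho = n/(n+1).$ Put $f_{\rho}(z) = -\log|1 - \rho z|$ for $|z| \leq 1$ and $f_{\rho}(z) = f_{\rho}(1/z)$ for $|z| \geq 1.$ Let $g(Q) = \sum_{k \in \mathbb{Z}} f_{\rho}(q^kz),$ which is a continuous function on all of $\mathbb{C}^{\times}/q^{\mathbb{Z}}.$ Writing $z = \exp(y + i\theta),$ we have
\[f_{\rho}(z) = \sum_{m \geq 1} \frac{\rho^m}{m} \exp(-m|y|)\cos m\theta.\]
So $f_{\rho}$ is integrable on $\mathbb{R} \times \mathbb{R}/2\pi\mathbb{Z}$ and has nonnegative Fourier transform. Its periodization $g$ therefore has nonnegative Fourier coefficients, and by Fej\'{e}r's theorem $g$ is a uniform limit of nonnegative combinations of characters. The function $\Phi$ is a nonnegative combination of characters of $T,$ and the sum of a character over $T$ is $0$ or $n.$ Hence $\sum_{Q \in T}\Phi(Q)g(Q) \geq 0.$ Since
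\[g(O) \leq \log(n+1) + 2\sum_{k \geq 1} \frac{|q|^k}{1-|q|^k} \leq \log(n+1) + 0.01,\]
we obtain
\begin{equation}\label{eq: damped}
\sum_{Q \neq O}\Phi(Q)g(Q) \geq -2\log(n+1) - 0.02.
\end{equation}
\par It remains to compare $e_v(Q)$ with $g(Q)$ for $Q \neq O.$ Let $z$ be a reduced representative of $\pm Q.$ The identity
\[|1 - \rho z|^2 - \rho|1-z|^2 = (1-\rho)(1 - \rho|z|^2)\]
shows that $f(z) \geq f_{\rho}(z) + \frac{1}{2}\log\rho \geq f_{\rho}(z) - 1/(2n).$ Each of the other terms satisfies
\[|f(z') - f_{\rho}(z')| \leq (1-\rho)\frac{|z'|}{1-|z'|}.\]
By \eqref{eq: tail}, it follows that $e_v(Q) \geq g(Q) - 0.58/n.$ As $0 \leq \Phi \leq 2,$ replacing $g$ by $e_v$ lowers the left side of \eqref{eq: damped} by at most $1.16.$
\end{proof}

\section{Proof of Theorem \ref{thm: height}}\label{sec: weights}
We first turn \eqref{eq: height zero} into an identity on the character group of the torsion. This step works over any global field, and it will be used again in the later sections.
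\par Let $T \subset E(K)$ be a finite subgroup, and let $\widehat{T} = \Hom(T, \mathbb{R}/\mathbb{Z}).$
\begin{defn}
The \textbf{weight} of $\psi \in \widehat{T}$ is
\[w(\psi) = \frac{1}{2}\sum_{v:\ \alpha_v|_T = \psi} \nu_v\ell_v + \frac{1}{2}\sum_{v:\ \alpha_v|_T = -\psi} \nu_v\ell_v.\]
We also put
\[W = \sum_{\psi} w(\psi) = \sum_v \nu_v\ell_v, \qquad F(\psi) = \sum_{m \geq 1} \frac{1}{m^2}\sum_{\substack{\beta \in \widehat{T} \\ m\beta = \psi}} w(\beta), \qquad e = \sum_v \nu_v e_v.\]
\end{defn}
The function $w$ is even and nonnegative, and $F \geq w.$ In this notation, \eqref{eq: height zero} and \eqref{eq: splitting} become
\begin{equation}\label{eq: primal}
\sum_{\psi \in \widehat{T}} w(\psi)B(\psi(Q)) = -2e(Q) \qquad \text{for all } Q \in T \setminus \{O\}.
\end{equation}
\begin{prop}\label{prop: identity}
For every $\psi \in \widehat{T},$ we have
\begin{equation}\label{eq: dual}
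\frac{|T|}{\pi^2}F(\psi) = \frac{W}{6} - 2\sum_{Q \in T \setminus \{O\}} e(Q)\cos 2\pi\psi(Q).
\end{equation}
If $|T|$ is a power of a prime $N$ and $\psi \notin N\widehat{T},$ then, with $\mu$ the M\"{o}bius function,
\begin{equation}\label{eq: mobius}
w(\psi) = \sum_{m \geq 1,\ N \nmid m} \frac{\mu(m)}{m^2}F(m^{-1}\psi).
\end{equation}
\end{prop}
\begin{proof}
For any $Q \in T,$ let $G(Q)$ be the left side of \eqref{eq: primal}. Then $G$ is even and $G(O) = W/6.$ We substitute \eqref{eq: bernoulli}. Since $w$ is even, the indices $m$ and $-m$ make the same contribution, and so
\[G(Q) = \frac{1}{\pi^2}\sum_{\psi \in \widehat{T}} F(\psi)\exp(2\pi i\psi(Q)).\]
Fourier inversion on $T$ gives \eqref{eq: dual}.
\par Under the hypotheses of the second claim, $m\beta = \psi$ holds exactly when $N \nmid m$ and $\beta = m^{-1}\psi.$ Thus $F(\psi) = \sum_{N \nmid m} w(m^{-1}\psi)/m^2.$ The same formula holds with $\psi$ replaced by $k^{-1}\psi$ for $N \nmid k,$ and \eqref{eq: mobius} follows by M\"{o}bius inversion.
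\end{proof}
For the rest of this section, $K$ is a number field and $T$ is generated by a point $P$ of prime order $N \geq 5.$ Let $\overline{w}$ be the mean of $w$ over the $N-1$ nonzero characters.
\begin{prop}\label{prop: equidistribution}
We have
\[\sum_{\psi \neq 0} (w(\psi) - \overline{w})^2 \leq 63^2 \qquad \text{and} \qquad h(j) \leq N\overline{w} + 31.\]
\end{prop}
\begin{proof}
Write $e = e_{\infty} + e_{\mathrm{fin}},$ separating the archimedean places from the finite ones. By Lemma \ref{lem: finite remainder}, $e_{\mathrm{fin}}$ is a nonnegative constant on $T \setminus \{O\}.$ Since $e_{\infty}$ is a convex combination of the archimedean $e_v,$ Lemma \ref{lem: mean square} gives
\begin{equation}\label{eq: e infinity}
\sum_{Q \neq O} e_{\infty}(Q)^2 \leq (2.1)^2N.
\end{equation}
\par Let $\|\cdot\|$ denote the Euclidean norm of a function on $\widehat{T} \setminus \{0\}.$ For $\psi \neq 0$ we have $\sum_{Q \neq O}\cos 2\pi\psi(Q) = -1.$ Hence \eqref{eq: dual} gives
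\[F(\psi) = C - \frac{2\pi^2}{N}\sum_{Q \neq O} e_{\infty}(Q)\cos 2\pi\psi(Q),\]
where $C$ does not depend on $\psi \neq 0.$ Parseval's identity and \eqref{eq: e infinity} now show that $\|F - C\| \leq 4.2\pi^2.$ Multiplication by $m^{-1}$ permutes the nonzero characters. So if $C' = C\sum_{N \nmid m}\mu(m)/m^2,$ then \eqref{eq: mobius} yields
\[\|w - C'\| \leq 4.2\pi^2\sum_{m \geq 1}\frac{|\mu(m)|}{m^2} = 4.2\pi^2 \cdot \frac{15}{\pi^2} = 63.\]
The constant function closest to $w$ is its mean, which proves the first inequality.
\par For the second, we sum \eqref{eq: primal} over all $Q \neq O.$ If $\psi \neq 0,$ then $\sum_{Q \neq O}B(\psi(Q)) = \frac{1}{6N} - \frac{1}{6}.$ Using $e_{\mathrm{fin}} \geq 0,$ the Cauchy--Schwarz inequality and \eqref{eq: e infinity}, we find that
\[\frac{N-1}{6}\left(w(0) - \frac{N-1}{N}\overline{w}\right) \leq -2\sum_{Q \neq O}e_{\infty}(Q) \leq 4.2\sqrt{N(N-1)}.\]
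As $N \geq 5,$ this gives $w(0) \leq \overline{w} + 28.2.$ Therefore $W = w(0) + (N-1)\overline{w} \leq N\overline{w} + 28.2.$ Finally, $h(j) \leq W + 2.4$ by \eqref{eq: arch length}.
\end{proof}
We can now prove Theorem \ref{thm: height}. By Lemma \ref{lem: components}, a finite place with $\alpha_v(P) \neq 0$ has $N \mid c_v.$ So there are at most $r + \ord_N c(E/K)$ places with $\alpha_v(P) \neq 0.$ Each of them contributes to only one of the $(N-1)/2$ pairs $\pm\psi$ of nonzero characters. Hence $w$ vanishes at $2u$ or more nonzero characters. The first inequality of Proposition \ref{prop: equidistribution} gives $2u\overline{w}^2 \leq 63^2,$ so that $\overline{w} \leq 45/\sqrt{u}.$ The second inequality then gives $h(j) \leq 45N/\sqrt{u} + 31,$ as claimed.

\section{Special Elliptic Curves over Number Fields}\label{sec: number fields}
In this section $K$ is a number field of degree $d$ with $r$ archimedean places. We first bound the torsion, and then prove Lorenzini's two conjectures.

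\subsection{Bounding the Torsion}
\begin{proof}[Proof of Theorem \ref{thm: torsion}]
Put $n = |T|$ and $A = 2\log(n+1) + 1.2.$ Given $\psi \in \widehat{T},$ we add the identities \eqref{eq: dual} for $\psi$ and for $0.$ The resulting coefficient $1 + \cos 2\pi\psi(Q)$ is nonnegative, so the finite places can be discarded by Lemma \ref{lem: finite remainder}. Applying Lemma \ref{lem: positivity} at the archimedean places, we get
\[\frac{n}{\pi^2}\left(F(\psi) + F(0)\right) \leq \frac{W}{3} + 2A.\]
Let $W_{\psi}$ be the sum of $\nu_v\ell_v$ over the places with $\alpha_v|_T \in \{0, \psi, -\psi\}.$ Then
\[W_{\psi} \leq 2w(\psi) + w(0) \leq 2(F(\psi) + F(0)),\]
and therefore
\begin{equation}\label{eq: concentration}
\frac{n}{4\pi^2}W_{\psi} \leq \frac{W}{6} + A \qquad \text{for all } \psi \in \widehat{T}.
\end{equation}
\par Suppose that $n > 40(r+t).$ We apply \eqref{eq: concentration} twice. By Lemma \ref{lem: components}, at most $r+t$ places have $\alpha_v|_T \neq 0,$ so some $\psi$ has $W_{\psi} \geq W/(r+t).$ Since $40 > 4\pi^2,$ this choice gives $W \leq W/6 + A,$ that is, $W \leq 1.2A.$ So the right side of \eqref{eq: concentration} is at most $1.2A.$
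\par Next, some archimedean place has $\nu_v \geq 1/r.$ For $\psi = \alpha_v|_T$ we have $W_{\psi} \geq \pi\sqrt{3}/r$ by \eqref{eq: arch length}. Hence
\begin{equation}\label{eq: implicit}
n \leq \frac{4\pi}{\sqrt{3}} \cdot 1.2Ar \leq r\left(17.5\log(n+1) + 10.5\right).
\end{equation}
To solve this inequality, put $L = \log 2r \geq \log 2$ and $n_0 = 140rL.$ Using $\log L \leq L - 1,$ we have
\[\log(n_0+1) \leq \log(142rL) \leq 3.27 + 2L.\]
So $17.5\log(n_0+1) + 10.5 \leq 68 + 35L < 140L,$ and \eqref{eq: implicit} fails at $n_0.$ The function $x/(17.5\log(x+1) + 10.5)$ is increasing for $x > 0,$ so we conclude that $n < n_0.$
\end{proof}
The bounds of Masser \cite{Mas} and David \cite{Dav} for the torsion in terms of the height exceed $d\log d$ once the height is large compared with a power of $\log d.$ For points of prime order, the next corollary keeps the order of magnitude $d \log d$ whenever $h(j) \leq d.$
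\begin{cor}
If $E(K)$ has a point of prime order $N,$ then $N \leq \max\{140\,d\log 2d,\ 11\sqrt{d\,h(j)}\}.$
\end{cor}
\begin{proof}
Suppose that $N > 140\,d\log 2d.$ Then $N > 80r,$ so Theorem \ref{thm: torsion} gives $N \leq 80t.$ At each of the $t$ places in question, $N$ divides $c_v = -\ord_v(j),$ so this place contributes at least $(N\log 2)/d$ to $h(j).$ Hence $N^2 \leq 80\,d\,h(j)/\log 2 \leq 121\,d\,h(j).$
\end{proof}

\subsection{Finiteness in a Given Degree}
For parts (2) and (3) of Theorem \ref{thm: finiteness}, we use two known facts about points of small degree. The first combines work of Mazur, Kamienny, Parent, and Derickx, Kamienny, Stein and Stoll; see \cite{DKSS}. The second is an example of Elkies \cite{Elk}, which is also discussed in \cite{DKSS}.
\begin{thm}\label{citedthm: small degree}
\leavevmode
\begin{enumerate}
\item The largest prime order of a point on an elliptic curve over a number field of degree $1, 2, 3, 4, 5$ is $7, 13, 13, 17, 19,$ respectively.
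\item There is an elliptic curve with $j$-invariant $-7 \cdot 11^3$ over a sextic field which has a rational point of order $37.$
\end{enumerate}
\end{thm}
\begin{proof}[Proof of Theorem \ref{thm: finiteness}]
Let $(K, E) \in \Sigma_d,$ with $E/K$ being $N$-special for a prime $N > 2d+1,$ and let $P \in E(K)$ have order $N.$ Theorem \ref{thm: torsion}, applied to the group generated by $P,$ shows that $N \leq 140\,d\log 2d.$ Since $r \leq d < (N-1)/2,$ Theorem \ref{thm: height} shows that $h(j) \leq 45N + 31.$ Thus $j$ has bounded degree and bounded height, and (1) follows from Northcott's theorem.
\par As $N \geq 5,$ the curve $Y_1(N)$ is a fine moduli space over $\mathbb{Q}.$ Let $y$ be the closed point of $Y_1(N)$ determined by $(E, P),$ and let $K_0 \subset K$ be its residue field. Then $(E, P)$ is the base change of a pair $(E_0, P_0)$ over $K_0$ which depends only on $y.$ By the previous paragraph there are finitely many possibilities for $N$ and $y.$ So (2) will follow once we show that $K_0 = K.$
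\par Suppose instead that $d_0 = [K_0:\mathbb{Q}]$ is a proper divisor of $d.$ Then $N > 4d_0 + 1.$ By Lemma \ref{lem: components}(1), we have $\alpha_v(P) = 0$ at every finite place of $K.$ This condition can be checked over an algebraic closure, so it also holds for $P_0$ at every finite place of $K_0.$ Choose a place of $K_0$ above $2.$ By Lemma \ref{lem: components}(2), $P_0$ reduces to the identity component there, and its reduction still has order $N$ because $N$ is odd. The identity component is an elliptic curve, a one-dimensional torus or the additive group, over a field with at most $2^{d_0}$ elements. Hence
\[4d_0 + 1 < N \leq (1 + 2^{d_0/2})^2.\]
No prime satisfies this for $d_0 = 1$ or $d_0 = 2.$ This finishes the case where $d$ is prime. If $d \leq 11,$ we are left with $d_0 = 3, 4, 5,$ where $N$ would exceed $13, 17, 21,$ respectively. Each of these contradicts Theorem \ref{citedthm: small degree}(1).
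\par For (3), take the curve of Theorem \ref{citedthm: small degree}(2), and let $K$ be any quadratic extension of its sextic field of definition. The $j$-invariant is integral, so every Tamagawa number over $K$ is at most $4.$ The curve is therefore $37$-special over $K,$ and $37 > 2 \cdot 12 + 1.$ There are infinitely many such fields $K$ up to isomorphism.
\end{proof}
\begin{rmk}
For every $d,$ the second paragraph of the proof shows that all the curves in $\Sigma_d$ are base changes of finitely many curves. So base change is the only way in which $\Sigma_d$ can be infinite.
\end{rmk}

\subsection{Exceptional Units}
We build the required set from the $x$-coordinates of the multiples of the torsion point. This way of producing exceptional units goes back to Mestre \cite{Mes}.
\begin{proof}[Proof of Theorem \ref{thm: lenstra}]
Let $E/K$ be $N$-special, let $P \in E(K)$ have order $N,$ and fix any Weierstrass equation for $E$ over $K.$ For $1 \leq a \leq (N-1)/2,$ put
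\[\omega_a = \frac{x(aP) - x(P)}{x(2P) - x(P)} \in K.\]
Let $v$ be a finite place. By Lemma \ref{lem: components} we have $\alpha_v(P) = 0.$ Together with Lemma \ref{lem: finite remainder} and \eqref{eq: splitting}, this shows that $\lambda_v(aP) = \lambda_v(P)$ whenever $N \nmid a.$ If $1 \leq a < b \leq (N-1)/2,$ then none of $a, b, a + b, a - b$ is divisible by $N,$ and so \eqref{eq: parallelogram} gives
\[\log|x(aP) - x(bP)|_v = 2\lambda_v(P) + \tfrac{1}{6}\log|\Delta|_v.\]
The right side does not depend on $a$ and $b.$ Comparing with the pair $(1, 2),$ we see that $|\omega_a - \omega_b|_v = 1.$ This holds at every finite place, so all the differences $\omega_a - \omega_b$ with $a \neq b$ are units. Since $\omega_1 = 0,$ the $\omega_a$ lie in $\mathcal{O}_K,$ and thus $M(K) \geq (N-1)/2.$
\end{proof}

\section{Elliptic Curves over Function Fields}\label{sec: function fields}
Now let $K$ be a global function field of characteristic $p,$ and let $E/K$ be non-isotrivial. Then $j$ has a pole, so $W > 0.$ We show that every character of maximal order comes from some place, and then count these characters.
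\begin{prop}\label{prop: all characters}
Let $N$ be a prime, possibly equal to $p.$ Let $T \subset E(K)$ be isomorphic to $\mathbb{Z}/m \times \mathbb{Z}/n,$ where $m \mid n$ and $n > 1$ is a power of $N.$ Then for every $\psi \in \widehat{T}$ of order $n,$ there is a place $v$ with $\alpha_v|_T = \pm\psi.$
\end{prop}
\begin{proof}
We need to show that $w(\psi) > 0.$ A character of order $n$ does not lie in $N\widehat{T},$ so \eqref{eq: mobius} applies to it.
\par First suppose that $N \neq p.$ Then $e$ vanishes on $T \setminus \{O\}$ by Lemma \ref{lem: finite remainder}. By \eqref{eq: dual}, $F$ is the positive constant $\pi^2W/(6|T|).$ By \eqref{eq: mobius}, $w(\psi)$ is this constant multiplied by the product of $1 - l^{-2}$ over the primes $l \neq N,$ which is positive.
\par Now suppose that $N = p,$ so that $T$ is cyclic. By Lemma \ref{lem: finite remainder}, $e(aQ) = e(Q)$ whenever $p \nmid a.$ It follows from \eqref{eq: dual} that $F$ is constant on the generators of $\widehat{T},$ and then from \eqref{eq: mobius} that $w$ is too. If this constant value of $w$ were zero, no $\alpha_v$ would be injective on $T.$ A point $Q \in T$ of order $p$ would then satisfy $\alpha_v(Q) = 0$ for all $v,$ and \eqref{eq: primal} would give $W/6 = -2e(Q) \leq 0.$ This contradicts $W > 0.$
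\end{proof}
\begin{proof}[Proof of Theorem \ref{thm: function fields}]
Let $T$ be as in Proposition \ref{prop: all characters}. The group $\widehat{T}$ has at least $m\varphi(n)$ elements of order $n,$ where $\varphi$ is Euler's function. Different pairs $\pm\psi$ come from different places, and $n \mid c_v$ at each of these places by Lemma \ref{lem: components}. Hence
\begin{equation}\label{eq: divisibility}
n^{\lceil m\varphi(n)/2 \rceil} \text{ divides } c(E/K).
\end{equation}
Taking $(m, n) = (1, N)$ proves the second claim of the theorem.
\par For the first claim, we take $T$ to be each nontrivial primary part of $E(K)_{\tors}$ in turn. If $m = 1$ and $\varphi(n) \geq 4,$ or if $m\varphi(n) \geq 8,$ then \eqref{eq: divisibility} already shows that $(mn)^2$ divides $c(E/K).$ The remaining cases are as follows.
\[\begin{array}{c|cccccc}
(m, n) & (1, 2) & (1, 3) & (1, 4) & (2, 2) & (2, 4) & (3, 3) \\ \hline
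|T|^2 & 4 & 9 & 16 & 16 & 64 & 81 \\
\text{a divisor of } c(E/K) & 2 & 3 & 4 & 8 & 16 & 27
\end{array}\]
The entry for $(2, 2)$ uses the three characters of order $2,$ each of which is its own negative. The other entries come from \eqref{eq: divisibility}. In every case $|T|^2$ divides $12\,c(E/K),$ and the theorem follows.
\end{proof}
\begin{rmk}
Suppose that the Tate--Shafarevich group of $E/K$ is finite. Then the Birch and Swinnerton-Dyer formula holds \cite{KT}. The quantity considered in \cite{AM} is the leading coefficient of the $L$-function, divided by the regulator and multiplied by an explicit power of the size of the constant field. By that formula, it equals the order of the Tate--Shafarevich group times $c(E/K)/|E(K)_{\tors}|^2.$ Angdinata and Melistas conjecture that it lies in $\mathbb{Z}[1/6],$ and Theorem \ref{thm: function fields} shows that it lies in $\frac{1}{12}\mathbb{Z}.$
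\par Their classification over rational function fields includes a curve with torsion group $\mathbb{Z}/3$ and $9 \nmid c(E/K),$ and a curve in characteristic $2$ with torsion group $\mathbb{Z}/4$ and $8 \nmid c(E/K).$ So the constant $12$ in Theorem \ref{thm: function fields} is the smallest possible.
\end{rmk}

\end{document}
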